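\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\EX}{\mathrm{Ex}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\vt}{\vec{\tau}}
\newcommand{\proc}[2]{\begin{center}\fbox{\begin{minipage}{0.93\textwidth}#1\begin{enumerate}\setlength{\itemsep}{0pt}#2\end{enumerate}\end{minipage}}\end{center}}

\title{Tight space bounds for counting $k$-cliques\\ in multi-pass streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

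\begin{document}
\maketitle

\begin{abstract}
We study the space needed to approximate the number of $k$-cliques in a graph, using a constant number of passes over its edges. Let $m$ be the number of edges and let $T$ be a promised lower bound on the number of $k$-cliques. The answer is known for triangles. For $k\ge4$, the best upper bound is $\tO(\min\{m,m^{k/2}/T\})$ and the best lower bound is $\Omega(\min\{m/T^{1/(k-1)},m^{k/2}/T\})$. They differ polynomially throughout the range $1\ll T\ll m^{(k-1)/2}$.

We close this gap, and show that neither bound is tight. For every fixed $k$, the space complexity is
\[
\widetilde{\Theta}\left(\min\left\{m,\ \frac{m^{(k+1)/4}}{\sqrt T},\ \frac{m^{k/2}}{T}\right\}\right).
\]
More generally, on graphs of arboricity at most $\alpha$ it is $\widetilde\Theta(\min\{m,\ m\alpha^{(k-3)/2}/\sqrt T,\ m\alpha^{k-2}/T\})$. The algorithm makes four passes, regardless of $k$, and allows edge deletions. It builds on the sociability thresholds that Eden, Ron and Seshadhri introduced for counting cliques with queries.

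The same algorithm also closes the corresponding gaps for all odd cycles and for simplices in uniform hypergraphs.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Estimating the number of copies of a small pattern is one of the oldest problems on graph streams~\cite{BKS02}. The edges of a graph arrive in an arbitrary order, the algorithm may read them a few times, and its goal is to use far less memory than the graph occupies. This requires a promise that the graph has many copies of the pattern. The space is therefore measured in terms of the number of edges $m$ and a lower bound $T$ on the number of copies.

For triangles, the multi-pass space complexity is $\widetilde\Theta(\min\{m/\sqrt T,\,m^{3/2}/T\})$~\cite{MVV16,CJ17,BC17}. For four-cycles it was recently shown to be $\widetilde\Theta(m/\sqrt T)$~\cite{MV20,LNP26a}. Larger cliques and odd cycles are less well understood. Bera and Chakrabarti~\cite{BC17} proved that for these patterns, on $k$ vertices, the complexity lies between
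\begin{equation}\label{eq:old}
\Omega\left(\min\left\{\frac{m}{T^{1/(k-1)}},\ \frac{m^{k/2}}{T}\right\}\right)
\qquad\text{and}\qquad
\tO\left(\min\left\{m,\ \frac{m^{k/2}}{T}\right\}\right).
\end{equation}
The bounds meet when $T\ge m^{(k-1)/2}$. For smaller $T$ and $k\ge4$ they are polynomially apart, and to our knowledge no algorithm with sublinear space was known for $T\le m^{(k-2)/2}$.

We determine the complexity for all values of $T$. For cliques we also determine its dependence on the arboricity, which is the least number of forests that cover the edges.\footnote{The model is as follows. The vertex set is $[n]$. The algorithm is given $n$, an upper bound $m$ on the number of edges, a lower bound $T\ge1$ on the number of copies, a parameter $\eps\in(0,1/2]$ and, where relevant, an upper bound $\alpha\ge1$ on the arboricity. It must return a $(1\pm\eps)$-approximation of the number of copies with probability at least $2/3$. If the stream has deletions, all promises refer to the final graph, which is simple. The pattern is fixed. The notation $\tO$ hides a polynomial in $\log n$ and $1/\eps$ whose degree may depend on the pattern.}

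\subsection{Results}

Our main result is an algorithm for cliques. Define
\[
S_k(m,\alpha,T)=\min\left\{m,\ \frac{m\,\alpha^{(k-3)/2}}{\sqrt T},\ \frac{m\,\alpha^{k-2}}{T}\right\}.
\]
The middle term is the smallest one when $\alpha^{k-3}\le T\le\alpha^{k-1}$.

\begin{thm}\label{thm:main}
For every $k\ge3$ there is a four-pass algorithm that $(1\pm\eps)$-approximates the number of $k$-cliques in graphs of arboricity at most $\alpha$, using space $\tO(S_k(m,\alpha,T))$. The stream may contain deletions.
\end{thm}

The best previous algorithm, due to Fichtenberger and Peng~\cite{FP22}, uses space $\tO(m\alpha^{k-2}/T)$ and $5k$ passes over an insertion-only stream. Theorem~\ref{thm:main} uses less space whenever $\alpha^{k-3}\ll T\ll\alpha^{k-1}$, and its number of passes does not grow with $k$. Every graph has arboricity at most $\sqrt{2m}$, so we get the following.

\begin{cor}\label{cor:general}
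For every $k\ge3$, the number of $k$-cliques in an arbitrary graph can be $(1\pm\eps)$-approximated in four passes and space
\[
\tO\left(\min\left\{m,\ \frac{m^{(k+1)/4}}{\sqrt T},\ \frac{m^{k/2}}{T}\right\}\right).
\]
\end{cor}

For example, when $k=4$ and $T=m$, the bounds in~\eqref{eq:old} are $m^{2/3}$ and $m$, and Corollary~\ref{cor:general} gives $m^{3/4}$.

The algorithm applies to two further families of patterns. A \emph{simplex} in a $d$-uniform hypergraph is a set of $d+1$ vertices all of whose $d$-subsets are edges.

\begin{thm}\label{thm:other}
The following quantities can be $(1\pm\eps)$-approximated in four passes, also in streams with deletions.
\begin{enumerate}
\item The number of $k$-cycles, for odd $k\ge3$, in space $\tO(\min\{m,\ m^{(k+1)/4}/\sqrt T,\ m^{k/2}/T\})$.
\item The number of simplices in a $d$-uniform hypergraph, for $d\ge2$, in space $\tO(m/\sqrt T)$.
\end{enumerate}
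\end{thm}

For simplices in insertion-only streams, Chakrabarti and Haris~\cite{CH22} achieved space $\tO(\min\{m/T^{2/(d+1)},\,m^{1+1/d}/T\})$ in four passes. The second item improves the first term of their bound for every $d\ge4$ and recovers it for $d=3$.

Finally, we prove matching lower bounds.

\begin{thm}\label{thm:lb}
For each pattern below there is a constant $c>0$ such that the following holds for all sufficiently large $m$. Every $\ell$-pass algorithm for $\eps=1/4$, on insertion-only streams with $O(m)$ vertices, uses $\Omega(S/\ell)$ bits, where:
\begin{enumerate}
\item for $k$-cliques, $S=S_k(m,\alpha,T)$, provided that $2k\le\alpha\le\sqrt m$ and $T\le c\,m\alpha^{k-2}$;
\item for $k$-cycles with $k$ odd, $S=\min\{m,\ m^{(k+1)/4}/\sqrt T,\ m^{k/2}/T\}$, provided that $T\le c\,m^{k/2}$;
\item for simplices in $d$-uniform hypergraphs, $S=\min\{m/\sqrt T,\ m^{1+1/d}/T\}$, provided that $T\le c\,m^{1+1/d}$.
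\end{enumerate}
\end{thm}

In each item, the condition on $T$ allows every value up to a constant fraction of the largest possible count. Taking $\alpha=\sqrt m$ in the first item shows that Corollary~\ref{cor:general} is tight. The third item is matched by Theorem~\ref{thm:other} when $T\le m^{2/d}$, and by the algorithm of~\cite{CH22} for larger $T$. The bounds are tight up to the factors hidden by $\tO$. We do not claim that the number of passes or the dependence on $\eps$ is optimal.

\subsection{Related Work}

The closest work in technique is that of Eden, Ron and Seshadhri~\cite{ERS20}, which we call ERS. They approximate the number of $k$-cliques in graphs of arboricity $\alpha$ using degree, neighbor and pair queries, extending their algorithm for general graphs~\cite{ERS18}. We take from ERS the use of thresholds on the prefixes of ordered cliques, the notions of sociable and costly cliques, and the idea of checking a clique by running the sampler again from it.

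Bera and Seshadhri~\cite{BS20} showed that $\tO(m\alpha/T)$ space suffices for triangles, and conjectured the bound $\tO(m\alpha^{k-2}/T)$ for $k$-cliques. Fichtenberger and Peng~\cite{FP22} proved the conjecture by simulating ERS. For an arbitrary pattern with fractional edge cover number $\rho$, Assadi, Kapralov and Khanna~\cite{AKK19} obtained the bound $\tO(m^\rho/T)$, and it was extended to streams with deletions in~\cite{FP22}. These algorithms simulate query algorithms. ERS show that $\Omega(m)$ queries are necessary when $T\le\alpha^{k-2}$, so the new range of Theorem~\ref{thm:main} calls for a different use of the stream.

Several of our other tools have appeared before. The $\tO(m/\sqrt T)$ algorithms for triangles~\cite{MVV16,CJ17} store two edges of a triangle and wait for the third. Sampling vertices at a separate rate for each position of the pattern was used by Kallaugher, Kapralov and Price~\cite{KKP18} for graphs of bounded degree. Vertex sampling also underlies the four-cycle algorithms of L\"uderssen, Neumann and Peng~\cite{LNP26a,LNP26b}. Trying all dyadic vectors of rates is a method of Dell, Lapinskas and Meeks~\cite{DLM22} for counting with a decision oracle; see also~\cite{CEV25}. Isolating one solution by pairwise independent hashing goes back to Valiant and Vazirani~\cite{VV86}, and estimating a reciprocal by a waiting time is used by Karp, Luby and Madras~\cite{KLM89}.

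Our lower bounds are reductions from set disjointness, in the style of~\cite{CJ17,BC17,CH22}. Kallaugher, McGregor, Price and Vorotnikova~\cite{KMPV19} had already shown that cycles of length at least five require linear space for a range of values of $T$.

\subsection{Organization of the paper}

Section~\ref{sec:overview} explains the algorithm informally, and Section~\ref{sec:prel} sets up notation. Section~\ref{sec:thresholds} assigns a vector of thresholds to each copy of the pattern. Section~\ref{sec:alg} gives an algorithm for any pattern, assuming a rule that decides which edges to store. Section~\ref{sec:plans} constructs this rule for our three families, and Section~\ref{sec:final} completes the upper bounds. The lower bounds are proved in Section~\ref{sec:lb}.

\section{Overview of the algorithm and its main ideas}\label{sec:overview}

In this section the pattern is a $k$-clique, the graph has about $T$ copies of it, and we ignore factors of $\mathrm{poly}(\log n,1/\eps)$. We focus on the range $\alpha^{k-3}\le T\le\alpha^{k-1}$. The goal is space $m/\sigma$, where $\sigma=\sqrt{T/\alpha^{k-3}}$ lies between $1$ and $\alpha$.

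\subsection{The starting point in ERS}

The ERS algorithm grows ordered cliques one vertex at a time. The danger is that a few prefixes may account for most of the $k$-cliques, so that a small sample misses them. To control this, ERS fix a threshold $\tau_i\approx\alpha^{k-i}$ for prefixes of length $i$. A prefix that lies in more than $\tau_i$ cliques is \emph{sociable}, and a clique is counted only through an ordering that has no sociable prefix. Sociability is checked by restarting the sampler from the prefix. Prefixes for which this would take too long are \emph{costly}, and are dropped. Since there are only $O(m\alpha^{i-2})$ cliques of size $i\ge2$, little is lost and the samples stay small.

\subsection{A vector of thresholds for each clique}

We do not fix one vector of thresholds. Each clique gets its own vector $\tau_0\ge\tau_1\ge\dots\ge\tau_k=1$, where $\tau_i$ is the number of cliques that share its prefix of length $i$, rounded to a power of two. There are only polylogarithmically many such vectors, so the algorithm can guess one.

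Given a vector, the natural rate at which to sample the $i$th vertex is $q_i=\tau_i/\tau_{i-1}$. The product of these rates is about $1/T$. We sample a set $V_i$ of vertices at rate $q_i$, once for the whole graph rather than separately for each prefix. An edge between $V_i$ and $V_j$ then serves all prefixes at once. The task becomes to list the few cliques in $V_1\times\dots\times V_k$.

\subsection{Listing the sample in two passes}\label{subsec:listing}

There are about $mq_iq_j$ edges between $V_i$ and $V_j$, which may be too many to store. Call position $i$ \emph{thin} if $q_i\le1/\sigma$. In the first pass we store all sampled edges that touch a thin position. In the second pass we store an edge between two other positions only if it forms a clique with some choice of vertices for all the thin positions.

Suppose that the cliques formed in the second pass have $j$ vertices. If $j=k$, they are the cliques we are looking for, and there are few of them. If $j<k$, each of the $k-j$ remaining positions has rate above $1/\sigma$, so the $j$ rates in use have product at most $\sigma^{k-j}/T$. The expected number of edges stored is then at most
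\[
m\alpha^{j-2}\cdot\frac{\sigma^{k-j}}{T}\ \le\ \frac{m\,\sigma\,\alpha^{k-3}}{T}\ =\ \frac m\sigma .
\]

\subsection{Sociable and costly cliques}

This calculation is about an average sample. We need it to hold conditioned on a particular clique $x$ being sampled. Two things can go wrong. Some subset of the vertices of $x$, not necessarily a prefix, may bring many other $k$-cliques into the sample. We then call $x$ sociable. Alternatively, it may bring in many smaller cliques and overflow the memory. We then call $x$ costly. One averaging inequality (Claim~\ref{clm:avg}) shows that both are rare. Hence, for almost every $x$, conditioned on $x$ being sampled under its own thresholds, with constant probability it is the only clique in the sample and it is found.

\subsection{Correcting the bias}

Different cliques are found with different probabilities. Once a clique has been found, we spend two more passes repeating the experiment with this clique forced into the sample. The number of repetitions until it is found again estimates the reciprocal of its conditional probability of being found. Weighting the clique by this number makes it contribute almost exactly one to the expectation. In particular, the algorithm never has to compute the thresholds of a clique.

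\subsection{Summary and the role of arboricity}

Compared with ERS, the thresholds depend on the clique, the samples are shared among prefixes, and the stream is used as a filter that examines every edge but keeps few. Arboricity is used twice. It bounds the number of smaller cliques that pass the filter. It also gives each clique an ordering in which all rates except the first are at least about $1/\alpha$, which we need when $T>\alpha^{k-1}$.

\section{Preliminaries}\label{sec:prel}

The input $G=(V,E)$ and the pattern $H$ are $d$-uniform hypergraphs, and $d=2$ except when we count simplices. The vertices of $H$ form the set $[k]$ and are called \emph{positions}. The pattern has no isolated vertices. A \emph{copy} is a subgraph of $G$ that is isomorphic to $H$, not necessarily induced. Let $t\ge T$ be the number of copies, and let $A\le k!$ be the number of automorphisms of $H$.

For a tuple $x$ and a set $S$ of positions, $x_S$ is the restriction of $x$ to $S$. For a vector $q$ of numbers we write $q_S=\prod_{i\in S}q_i$, with $q_\emptyset=1$.

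\begin{definition}[Partial embeddings]
For $U\subseteq[k]$, let $\mE_U$ be the set of tuples $y\in V^U$ with distinct entries such that $\{y_i:i\in e\}\in E$ for every edge $e\subseteq U$ of $H$. Let $n_U=|\mE_U|$. For $S\subseteq U$ and $z\in V^S$, let $n_U(z)$ be the number of $y\in\mE_U$ with $y_S=z$. The members of $\mE_{[k]}$ are called \emph{embeddings}.
\end{definition}

Every copy has exactly $A$ embeddings, so $n_{[k]}=At$. For an edge $e$ of $H$ we have $n_e\le d!\,m$. The next claim is standard; see~\cite{CN85,ERS20}.

\begin{claim}\label{clm:arb}
If a graph has arboricity at most $\alpha$, then its vertices can be ordered so that each has at most $2\alpha$ later neighbors. Consequently, if $H$ is a clique and $|U|\ge2$, then $n_U\le k!\,m(2\alpha)^{|U|-2}$.
\end{claim}
\begin{proof}
Every nonempty subgraph has average degree below $2\alpha$, so repeatedly removing a vertex of minimum degree gives the ordering. A clique of size $j$ is specified by the edge between its first two vertices and by $j-2$ more later neighbors of its first vertex. It gives rise to $j!$ tuples.
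\end{proof}

The algorithm stores edges only by means of the following claim.

\begin{claim}\label{clm:store}
Fix a test on $d$-subsets of $V$ and an integer $\Gamma\ge1$. In one pass, and with $O(\Gamma\log n)$ bits in addition to those used by the test, one can deterministically recover the set of edges of $G$ that pass the test if it has size at most $\Gamma$, and otherwise report an overflow. The stream may contain deletions.
\end{claim}
\begin{proof}
We may assume that $\Gamma\le n^d$. Encode the $d$-subsets as distinct elements of a prime field of size between $n^d$ and $2n^d$. Maintain the number of edges that pass the test, and the first $\Gamma$ power sums of their codes. If the final number is at most $\Gamma$, then Newton's identities give the monic polynomial whose roots are these codes.
\end{proof}

\section{Thresholds and assignments}\label{sec:thresholds}

The objects in this section are used only in the analysis. Choose one embedding of each copy, call it \emph{canonical}, and let $\mC$ be the set of canonical embeddings. Thus $|\mC|=t$. The choice is arbitrary until Section~\ref{sec:plans}.

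For $x\in\mC$ and $0\le i\le k$, let $c_i(x)$ be the number of members of $\mC$ that agree with $x$ in the first $i$ positions. For $i\in[k]$, let $\pi_i(x)=c_i(x)/c_{i-1}(x)$. Since $c_0(x)=t$ and $c_k(x)=1$,
\begin{equation}\label{eq:chain}
\pi_{[k]}(x)=1/t .
\end{equation}
Let $\beta_i$ be the maximum, over all prefixes of length $i-1$, of the number of distinct vertices that follow this prefix in a member of $\mC$.

\begin{definition}[Threshold vectors]
A \emph{threshold vector} is a sequence $\vt=(\tau_0,\dots,\tau_k)$ of powers of two with $\tau_0\ge\dots\ge\tau_k=1$. Its \emph{rates} are $q_i=\tau_i/\tau_{i-1}$ for $i\in[k]$. We \emph{assign} $x\in\mC$ to the vector $\vt(x)$ in which $\tau_i$ is the least power of two that is at least $c_i(x)$.
\end{definition}

The rates of any threshold vector are at most $1$ and have product $1/\tau_0$. The vector $\vt(x)$ also satisfies
\begin{equation}\label{eq:round}
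T\le t\le\tau_0<2t\qquad\text{and}\qquad \pi_i(x)<2q_i\ \text{ for all } i\in[k].
\end{equation}

From now on, let $\lambda=4(3^k+k)/\eps$.

\begin{definition}[Sociable, costly and good embeddings]\label{def:good}
For $x\in\mC$ and $S\subseteq U\subseteq[k]$, consider the inequality
\begin{equation}\label{eq:good}
n_U(x_S)\le\lambda\cdot n_U\cdot\pi_S(x).
\end{equation}
We say that $x$ is \emph{sociable} if~\eqref{eq:good} fails for $U=[k]$ and some $S$. It is \emph{costly} if~\eqref{eq:good} fails for some $U\ne[k]$ and some $S$. It is \emph{rare} if $\pi_i(x)<1/(\lambda\beta_i)$ for some $i$. If $x$ is none of these, then it is \emph{good}.
\end{definition}

The following claim lets information about prefixes control arbitrary sets of positions. It is a pointwise relative of the fact that conditioning does not increase entropy.

\begin{claim}\label{clm:avg}
Let $S\subseteq[k]$, and let $\nu$ be a nonnegative function on $V^S$. For a uniformly random $x\in\mC$,
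\[
\EX\left[\frac{\nu(x_S)}{\pi_S(x)}\right]\le\sum_{z\in V^S}\nu(z).
\]
\end{claim}
\begin{proof}
By~\eqref{eq:chain}, the expectation equals
\[
\sum_{x\in\mC}\nu(x_S)\,\pi_{[k]\setminus S}(x)=\sum_{z\in V^S}\nu(z)\sum_{x\in\mC:\ x_S=z}\pi_{[k]\setminus S}(x).
\]
Fix $z$, and write down a random tuple from left to right as follows. At a position $i\in S$, write $z_i$. At a position $i\notin S$, choose a uniform member of $\mC$ that agrees with everything written so far, and write its $i$th entry. If there is no such member, stop. Each $x\in\mC$ with $x_S=z$ is produced with probability exactly $\pi_{[k]\setminus S}(x)$. These events are disjoint, so the inner sum is at most $1$.
\end{proof}

\begin{lemma}\label{lem:good}
At least $(1-\eps/4)t$ canonical embeddings are good.
\end{lemma}
\begin{proof}
Fix $S\subseteq U$ and apply Claim~\ref{clm:avg} with $\nu(z)=n_U(z)$, whose sum is $n_U$. By Markov's inequality, at most $t/\lambda$ members of $\mC$ violate~\eqref{eq:good} for this pair. There are $3^k$ pairs.

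Now fix $i$, and consider a prefix of length $i-1$ that is shared by $c$ members of $\mC$. It has at most $\beta_i$ extensions by one vertex. An extension with $\pi_i<1/(\lambda\beta_i)$ is shared by fewer than $c/(\lambda\beta_i)$ members. Summing over extensions and prefixes, at most $t/\lambda$ members are rare because of position $i$.

In total, at most $(3^k+k)t/\lambda=\eps t/4$ members are not good.
\end{proof}

\section{A plan-based algorithm}\label{sec:alg}

We separate the part of the algorithm that depends on the pattern from the rest. The former is a rule that decides which edges of $H$ are collected in the first pass, and how the others are filtered in the second.

\begin{definition}[Plans]\label{def:plan}
A \emph{plan} specifies, for every edge $e$ of $H$, a set $U_e$ with $e\subseteq U_e\subseteq[k]$. The edge $e$ is \emph{direct} if $U_e=e$. We require that, for every $e$, all other edges of $H$ contained in $U_e$ are direct. The plan has \emph{cost at most $M$} for a threshold vector with rates $q$ if
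\[
n_{U_e}\cdot q_{U_e}\le M\qquad\text{for every edge $e$ with } U_e\ne[k].
\]
\end{definition}

\begin{definition}[Planners]\label{def:planner}
A \emph{planner} maps each threshold vector to a plan, without access to the stream. It is \emph{$M$-bounded} on $G$ if there is a choice of canonical embeddings such that, for every good $x$, the plan for $\vt(x)$ has cost at most $M$ for $\vt(x)$.
\end{definition}

In this section the algorithm is given a planner, a number $M$, and a power of two $\tau_0\le2n^k$, which is a guess for $t$. The guess is \emph{correct} if $t\le\tau_0<2t$. Let $\mT$ be the set of threshold vectors that start with $\tau_0$, so that $|\mT|=O(\log^{k-1}n)$. Let $D$ be the least power of two that is at least $4\cdot3^k\,k!\,\lambda$, and set
\[
\Gamma=\lceil4\cdot6^k\lambda M\rceil+2^k,\qquad R=\lceil2\,k!\,|\mT|\ln(4/\eps)\rceil,\qquad P=\frac1{\tau_0D^k}.
\]

\paragraph{Sampling and planting.} Identify $V$ with a subset of a field of size $2^w\ge\max\{n,\tau_0D\}$, where $w=O(\log(n/\eps))$. Given rates $q$, let $p_i=q_i/D$. For each position $i$ choose an independent uniform affine map $h_i(v)=a_iv+b_i$. Let $V_i$ be the set of vertices $v$ for which the first $\log_2(1/p_i)$ bits of $h_i(v)$ are zero. Each vertex belongs to $V_i$ with probability $p_i$, and these events are pairwise independent.

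An embedding $x$ is \emph{sampled} if $x\in V_1\times\dots\times V_k$. This has probability $p_{[k]}=P$, for every $x$ and every vector in $\mT$. To \emph{plant} $x$ means to draw the maps conditioned on this event. This is done by choosing $a_i$ uniformly and $h_i(x_i)$ uniformly among the allowed values, which determines $b_i$. After planting, the maps are still independent, and each $v\ne x_i$ belongs to $V_i$ with probability $p_i$.

\proc{\textbf{Trial}, optionally with an embedding to plant}{
\item Choose $\vt\in\mT$ uniformly, obtain its plan, and draw $V_1,\dots,V_k$.
\item \emph{First pass.} Store every edge of $G$ that equals $\{y_i:i\in e\}$ for some direct edge $e$ and some $y\in\prod_{i\in e}V_i$.
\item \emph{Second pass.} Store every edge of $G$ that equals $\{y_i:i\in e\}$ for some edge $e$ that is not direct and some $y\in\prod_{i\in U_e}V_i$ with distinct entries, where $y$ maps all other edges of $H$ within $U_e$ to edges stored in the first pass.
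\item If either pass has more than $\Gamma$ edges to store, then fail.
\item If the stored edges contain exactly one sampled embedding, then output it. Otherwise fail.
}

Both passes are implemented by Claim~\ref{clm:store}. Their tests depend only on information that is available before the pass begins. Thus the outcome depends only on $G$, $\vt$ and the maps, and not on the order of the stream.

\proc{\textbf{Weigh}}{
\item Run \textbf{Trial} without planting. If it fails, return $0$. Otherwise let $C$ be the copy whose embedding it outputs.
\item Run $R$ independent \emph{retrials} in parallel. A retrial chooses a uniform embedding of $C$ and runs \textbf{Trial} with this embedding planted. It \emph{succeeds} if that embedding is output.
\item Let $Z$ be the index of the first successful retrial, or $Z=R$ if none succeeds. Return $Z/(AP)$.
}

\subsection{Analysis of Trial}

For $U\subseteq[k]$, let $Y_U$ be the number of members of $\mE_U$ that lie in $\prod_{i\in U}V_i$.

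\begin{claim}\label{clm:list}
Each pass of \textbf{Trial} has at most $\sum_eY_{U_e}$ edges to store, provided that the first pass does not overflow before the second is run. If neither pass overflows, then all edges of every sampled embedding are stored.
\end{claim}
\begin{proof}
An edge that is stored on account of $e$ is determined by a tuple $y\in\prod_{i\in U_e}V_i$. This tuple belongs to $\mE_{U_e}$, because it maps $e$ to the edge in question and maps the other edges within $U_e$ to stored edges. This proves the bound.

Let $x$ be a sampled embedding. The images of the direct edges are stored in the first pass. For any other edge $e$, the remaining edges within $U_e$ are direct, so $y=x_{U_e}$ meets the condition of the second pass.
\end{proof}

\begin{claim}\label{clm:isolate}
Suppose that the guess is correct and the planner is $M$-bounded, and let $x$ be good. If $x$ is planted, then \textbf{Trial} outputs $x$ with probability at least $1/(2|\mT|)$.
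\end{claim}
\begin{proof}
The vector $\vt(x)$ belongs to $\mT$ and is chosen with probability $1/|\mT|$. Condition on this choice. A tuple $y\in\mE_U$ that agrees with $x$ exactly on $S\subseteq U$ lies in $\prod_{i\in U}V_i$ with probability $p_{U\setminus S}$. By~\eqref{eq:good} and~\eqref{eq:round}, the expected number of such tuples in the sample is at most
\begin{equation}\label{eq:term}
n_U(x_S)\,p_{U\setminus S}\ \le\ \lambda\,n_U\,2^{|S|}q_S\cdot\frac{q_{U\setminus S}}{D^{|U\setminus S|}}\ =\ \frac{2^{|S|}\,\lambda\,n_U\,q_U}{D^{|U\setminus S|}}.
\end{equation}
We use~\eqref{eq:term} twice, together with $\sum_{S\subseteq U}2^{|S|}\le3^k$.

First take $U=[k]$ and sum over $S\ne[k]$. Since $n_{[k]}q_{[k]}=At/\tau_0\le k!$, the expected number of sampled embeddings other than $x$ is at most $3^k\lambda\,k!/D\le1/4$. Hence $Y_{[k]}=1$ with probability at least $3/4$.

Next take $U=U_e\ne[k]$ and sum over all $S$. This gives $\EX[Y_{U_e}]\le3^k\lambda M$. The pattern has at most $2^k$ edges, so with probability at least $3/4$ these variables sum to at most $4\cdot6^k\lambda M$.

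Both events occur with probability at least $1/2$. In that case $\sum_eY_{U_e}\le\Gamma$. By Claim~\ref{clm:list} there is no overflow, and $x$ is the unique sampled embedding in the stored edges.
\end{proof}

\subsection{Analysis of Weigh}

\begin{lemma}\label{lem:weigh}
Let $X$ be the value returned by \textbf{Weigh}.
\begin{enumerate}
\item For every guess, $\EX[X]\le t$ and $\mathrm{Var}[X]\le RD^k\tau_0t$.
\item If the guess is correct and the planner is $M$-bounded, then $\EX[X]\ge(1-\eps/2)t$.
\end{enumerate}
The procedure makes four passes and uses space $\tO(M+1)$.
\end{lemma}
\begin{proof}
For an embedding $x$, let $\varphi(x)$ be the probability that \textbf{Trial} outputs $x$ when $x$ is planted. For a copy $C$, let $\varphi(C)$ be the average of $\varphi(x)$ over its $A$ embeddings. A retrial for $C$ succeeds with probability $\varphi(C)$.

Without planting, $x$ can be output only if it is sampled. This has probability $P$ for every $\vt\in\mT$, so conditioning on it leaves $\vt$ uniform. Hence $x$ is output with probability $P\varphi(x)$, and the first step finds $C$ with probability $AP\varphi(C)$. Given $C$, we have $\EX[Z]=\sum_{j=0}^{R-1}(1-\varphi(C))^j$. Therefore
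\begin{equation}\label{eq:weights}
\EX[X]=\sum_C\varphi(C)\sum_{j=0}^{R-1}(1-\varphi(C))^j=\sum_C\Big(1-(1-\varphi(C))^R\Big).
\end{equation}
Every term lies in $[0,1]$, so $\EX[X]\le t$. Also $0\le X\le R/P=RD^k\tau_0$, so $\mathrm{Var}[X]\le\EX[X^2]\le RD^k\tau_0t$.

For the second item, consider a copy whose canonical embedding is good. Claim~\ref{clm:isolate} gives $\varphi(C)\ge1/(2\,k!\,|\mT|)$. By the choice of $R$, its term in~\eqref{eq:weights} is at least $1-\eps/4$. By Lemma~\ref{lem:good}, $\EX[X]\ge(1-\eps/4)^2t\ge(1-\eps/2)t$.

The first trial takes two passes, and the retrials share two more. Each of these $R+1$ trials keeps $k$ affine maps and $O(\Gamma\log n)$ bits for edges. Its tests are evaluated by enumerating tuples, using $O(\log(n/\eps))$ further bits.
\end{proof}

\section{Implementing the planners}\label{sec:plans}

Throughout this section, $q$ denotes the rates of $\vt(x)$ for a good $x$. We repeatedly use the following consequence of $q_{[k]}=1/\tau_0$ and~\eqref{eq:round}:
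\begin{equation}\label{eq:comp}
q_U\le\frac{1}{T\cdot q_{[k]\setminus U}}\qquad\text{for every }U\subseteq[k].
\end{equation}

\subsection{Cliques}

\begin{lemma}\label{lem:cliques}
For the $k$-clique there is a planner that is $M$-bounded on all graphs of arboricity at most $\alpha$ that satisfy the promises, where $M=k!\,(4\lambda)^k\,S_k(m,\alpha,T)$.
\end{lemma}
\begin{proof}
Let the canonical embedding of a clique list its vertices in the order given by Claim~\ref{clm:arb}. The planner distinguishes three ranges of $T$.

\medskip\noindent\textbf{The range $T\le\alpha^{k-3}$.} Here $S_k=m$. Make every edge direct. The cost is at most $2m$.

\medskip\noindent\textbf{The range $\alpha^{k-3}<T\le\alpha^{k-1}$.} Let $\sigma=\sqrt{T/\alpha^{k-3}}$, so that $1<\sigma\le\alpha$ and $S_k=m/\sigma$. Let $J=\{i:q_i\le1/\sigma\}$. Set $U_e=e$ if $e$ meets $J$, and $U_e=e\cup J$ otherwise. In the second case every other edge within $U_e$ meets $J$, so this is a plan.

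If $e$ meets $J$, then $n_eq_e\le2m/\sigma$. Otherwise, suppose that $U=U_e$ has size $j<k$. Every position outside $U$ has rate greater than $1/\sigma$. By~\eqref{eq:comp} and $\sigma\le\alpha$,
\[
q_U\le\frac{\sigma^{k-j}}{T}\le\frac{\sigma\,\alpha^{k-j-1}}{T}.
\]
By Claim~\ref{clm:arb},
\[
n_Uq_U\le k!\,2^k\,m\,\alpha^{j-2}\cdot\frac{\sigma\,\alpha^{k-j-1}}{T}=k!\,2^k\cdot\frac{m\,\sigma\,\alpha^{k-3}}{T}=k!\,2^k\cdot\frac m\sigma .
\]

\medskip\noindent\textbf{The range $T>\alpha^{k-1}$.} Here $S_k=m\alpha^{k-2}/T$. Set $U_e=e\cup\{1\}$ for every edge $e$. The edges that contain position $1$ are direct, so this is a plan.

In a canonical embedding, every vertex after the first is a later neighbor of the first. Hence $\beta_i\le2\alpha$ for $i\ge2$. Since $x$ is not rare,~\eqref{eq:round} gives $q_i>1/(4\lambda\alpha)$ for $i\ge2$. Every set $U=U_e$ contains position $1$, so~\eqref{eq:comp} and Claim~\ref{clm:arb} give
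\[
n_Uq_U\le k!\,m(2\alpha)^{|U|-2}\cdot\frac{(4\lambda\alpha)^{k-|U|}}{T}\le k!\,(4\lambda)^k\cdot\frac{m\,\alpha^{k-2}}{T}.\qedhere
\]
\end{proof}

\subsection{Odd cycles and simplices}

For these patterns any choice of canonical embeddings will do, and we use a single planner. It picks an edge $e_0$ of $H$ that maximizes $q_e$, sets $U_{e_0}=[k]$, and makes all other edges direct. Let $f$ maximize $q_e$ among the other edges. The cost of the plan is at most $d!\,m\,q_f$, so it remains to bound $q_f$. Note that $q_f^2\le q_{e_0}q_f$.

\begin{lemma}\label{lem:cycles}
For the $k$-cycle with $k$ odd, this planner is $M$-bounded, where
\[
M=2(8\lambda)^k\cdot\min\left\{m,\ \frac{m^{(k+1)/4}}{\sqrt T},\ \frac{m^{k/2}}{T}\right\}.
\]
\end{lemma}
\begin{proof}
Let $\mu=8\lambda m$. For an edge $e$ of the cycle, apply~\eqref{eq:good} with $S=U=e$. Together with~\eqref{eq:round}, this gives $1\le\lambda\cdot2m\cdot4q_e$. Thus $q_e\ge1/\mu$ for every edge $e$.

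We bound $q_f$ in three ways. The first is $q_f\le1$.

For the second, each position lies in two edges, so $\prod_eq_e=1/\tau_0^2\le1/T^2$. The $k-2$ edges other than $e_0$ and $f$ contribute at least $\mu^{-(k-2)}$ to this product. Hence $q_f\le\mu^{(k-2)/2}/T$.

For the third, let $W=[k]\setminus(e_0\cup f)$. We claim that $W$ can be covered by $(k-3)/2$ edges of the cycle. If $e_0$ and $f$ share a position, then $W$ is a path with an even number $k-3$ of vertices, and it has a perfect matching. Otherwise $W$ has $k-4$ vertices and forms at most two paths, exactly one of which has an odd number of vertices. We match all but one of these vertices and use one more edge for the last.

All rates are at most $1$, so $q_W$ is at least the product of $q_e$ over the covering edges. Thus $q_W\ge\mu^{-(k-3)/2}$. By~\eqref{eq:comp},
\[
q_f^2\le q_{e_0}q_f\le q_{e_0\cup f}\le\frac{\mu^{(k-3)/2}}{T}.
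\]
Multiplying each of the three bounds on $q_f$ by $2m$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:simplex}
For the simplex in $d$-uniform hypergraphs, this planner is $(d!\,m/\sqrt T)$-bounded.
\end{lemma}
\begin{proof}
Any two distinct edges of a simplex cover all of its positions. Hence $q_f^2\le q_{e_0}q_f\le q_{[k]}\le1/T$.
\end{proof}

\section{Finalizing}\label{sec:final}

It remains to reduce the variance and to remove the guess. Let $g=O(\log n)$ be the number of powers of two in the interval $[T,2n^k]$.

\proc{\textbf{Approx-Copies}}{
\item For every power of two $\tau_0\in[T,2n^k]$, in parallel, run $s=\lceil192\,g\,RD^k/\eps^2\rceil$ independent copies of \textbf{Weigh} with the guess $\tau_0$. Let $\widehat t(\tau_0)$ be the average of their values.
\item Discard every guess for which $\widehat t(\tau_0)<\tau_0/4$.
\item Return the largest remaining value $\widehat t(\tau_0)$, or $0$ if none remains.
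}

\begin{lemma}\label{lem:final}
If the planner is $M$-bounded, then \textbf{Approx-Copies} returns a value in $(1\pm\eps)t$ with probability at least $2/3$. It makes four passes and uses space $\tO(M+1)$.
\end{lemma}
\begin{proof}
The number of copies of \textbf{Weigh} is polynomial in $\log n$ and $1/\eps$, and they run in parallel. So the bounds on passes and space follow from Lemma~\ref{lem:weigh}.

By the same lemma and Chebyshev's inequality, the average $\widehat t(\tau_0)$ differs from its expectation by more than $(\eps/8)\sqrt{\tau_0t}$ with probability at most $64RD^k/(\eps^2s)\le1/(3g)$. With probability at least $2/3$ this happens for no guess, and we assume so.

If $\tau_0>16t$, then $\widehat t(\tau_0)\le\tau_0/16+\eps\tau_0/32<\tau_0/4$, and the guess is discarded. If $\tau_0\le16t$, then $\widehat t(\tau_0)\le(1+\eps/2)t$. Hence the output is at most $(1+\eps)t$.

The correct guess is among those tried, since $T\le t\le n^k$. It satisfies
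\[
\widehat t(\tau_0)\ge(1-\eps/2)t-(\eps/8)\sqrt2\,t\ge(1-\eps)t\ge t/2>\tau_0/4 .
\]
So it is not discarded, and the output is at least $(1-\eps)t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Corollary~\ref{cor:general} and Theorem~\ref{thm:other}]
Apply Lemma~\ref{lem:final} with the planners of Lemmas~\ref{lem:cliques}, \ref{lem:cycles} and~\ref{lem:simplex}, recalling that $\lambda=O(1/\eps)$. Deletions are handled by Claim~\ref{clm:store}. For the corollary, take $\alpha=\sqrt{2m}$.
\end{proof}

\section{Lower Bound}\label{sec:lb}

In the set disjointness problem, Alice and Bob hold subsets $\mA$ and $\mB$ of a universe of size $N$. Distinguishing $|\mA\cap\mB|=0$ from $|\mA\cap\mB|=1$ with probability $2/3$ requires $\Omega(N)$ bits of communication~\cite{KS92,Raz92}. By repeating each element $r$ times, distinguishing $|\mA\cap\mB|=0$ from $|\mA\cap\mB|=r$ requires $\Omega(N/r)$ bits, for every $r\le N$.

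\begin{claim}\label{clm:reduce}
Let $H$ be connected. Suppose that for all $\mA,\mB\subseteq[N]$ there is a graph or hypergraph $G(\mA,\mB)$ with at most $m/2$ edges and exactly $L\cdot|\mA\cap\mB|$ copies of $H$. Suppose that its edges consist of a fixed set, a set determined by $\mA$, and a set determined by $\mB$, and that these sets are disjoint. If $r\le N$ and $rL\ge T$, then every $\ell$-pass algorithm for $\eps=1/4$ uses $\Omega(N/(r\ell))$ bits. If all the graphs have arboricity at most $\alpha$, this also holds under that promise.
\end{claim}
\begin{proof}
Take the disjoint union of $G(\mA,\mB)$ and $G([r],[r])$. It has at most $m$ edges, and the union does not increase the bound on the arboricity. The number of copies is $rL$ or $2rL$, according to whether the intersection has size $0$ or $r$. Both values are at least $T$, and a $(1\pm1/4)$-approximation tells them apart. Alice streams her edges and the fixed ones, and Bob streams his. They exchange the memory of the algorithm at most $2\ell$ times.
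\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
For each pattern we specify integers $a,W\ge1$. For every block size $b\in[a]$, we then give a construction with
\begin{equation}\label{eq:params}
N=\Omega(m/b)\qquad\text{and}\qquad L=b^2W.
\end{equation}
We first show what~\eqref{eq:params} implies when $T\le c'\,m\,a\,W$ for a small constant $c'$.

If $T\le a^2W$, take $b=\lceil\sqrt{T/W}\rceil$ and $r=1$. Then $N/r=\Omega(\min\{m,\,m\sqrt{W/T}\})$. If $T>a^2W$, take $b=a$ and $r=\lceil T/(a^2W)\rceil$. Then $r\le2c'm/a\le N$ and $N/r=\Omega(maW/T)$. In both cases $rL\ge T$, so Claim~\ref{clm:reduce} gives the lower bound
\begin{equation}\label{eq:lb}
\Omega\left(\frac1\ell\cdot\min\left\{m,\ m\sqrt{\frac WT},\ \frac{m\,a\,W}{T}\right\}\right).
\end{equation}

\paragraph{Cliques.} Let $a=\lfloor\alpha/(2k)\rfloor$ and $W=a^{k-3}$. The graph has $k$ parts $X_1,\dots,X_k$, each an independent set. The part $X_1$ has $\lfloor m/(4ka)\rfloor$ vertices. Each of $X_2$ and $X_3$ consists of $\lfloor a/b\rfloor$ blocks of $b$ vertices. Each of the other parts has $a$ vertices.

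The fixed edges join every vertex of $X_4,\dots,X_k$ to all vertices outside its own part. They also join the $i$th block of $X_2$ completely to the $i$th block of $X_3$, for every $i$. The universe consists of the pairs $(v,i)$, where $v\in X_1$ and $i$ is a block index, so $N=\Omega(m/b)$. If $(v,i)\in\mA$, Alice joins $v$ to the $i$th block of $X_2$. If $(v,i)\in\mB$, Bob joins $v$ to the $i$th block of $X_3$.

A $k$-clique has one vertex in each part. Its vertices in $X_2$ and $X_3$ have the same block index $i$, and its vertex $v\in X_1$ satisfies $(v,i)\in\mA\cap\mB$. Conversely, every such choice is a clique. So there are $b^2a^{k-3}|\mA\cap\mB|$ cliques.

The number of edges is at most $m/4+k^2a^2/2\le m/4+\alpha^2/8\le m/2$. If the parts are listed in order, each vertex has at most $(k-1)a\le\alpha$ later neighbors, so the arboricity is at most $\alpha$. Since $a=\Theta(\alpha)$, the bound~\eqref{eq:lb} gives the first item.

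\paragraph{Odd cycles.} Let $a=\lfloor\sqrt{m/(4k)}\rfloor$ and $W=a^{k-3}$. The part $X_1$ is the universe, and has $N=\lfloor m/(8b)\rfloor$ vertices. The parts $X_2$ and $X_k$ have $b$ vertices each, and the other parts have $a$ vertices each. The fixed edges join $X_i$ completely to $X_{i+1}$ for $2\le i<k$. Alice joins each $v\in\mA$ to all of $X_2$, and Bob joins each $v\in\mB$ to all of $X_k$. There are at most $2Nb+ka^2\le m/2$ edges.

A $k$-cycle projects to a closed walk of length $k$ on the cycle of parts. Since $k$ is odd, this walk goes around that cycle exactly once. So a $k$-cycle has one vertex in each part, and there are $b^2a^{k-3}|\mA\cap\mB|$ of them. Since $a=\Theta(\sqrt m)$, the bound~\eqref{eq:lb} gives the second item.

\paragraph{Simplices.} Let $a=\lfloor(m/(2d+2))^{1/d}\rfloor$ and $W=1$. There are $d+1$ parts. The parts $X_1,\dots,X_{d-1}$ have $a$ vertices each. Each of $X_d$ and $X_{d+1}$ consists of $\lfloor a/b\rfloor$ blocks of $b$ vertices. Every edge has at most one vertex in each part, so there are at most $(d+1)a^d\le m/2$ edges.

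The fixed edges are all such $d$-sets that contain a vertex of $X_d$ and a vertex of $X_{d+1}$ with the same block index. The universe consists of the tuples $(v_1,\dots,v_{d-1},i)$, where $v_j\in X_j$ and $i$ is a block index, so $N=\Omega(m/b)$. For each tuple in $\mA$, Alice adds the edges $\{v_1,\dots,v_{d-1},u\}$ for all $u$ in the $i$th block of $X_d$. For each tuple in $\mB$, Bob does the same with $X_{d+1}$.

Any two vertices of a simplex lie in a common edge, so a simplex has one vertex in each part. The fixed edges force its last two vertices to have the same block index. Its other two edges are present exactly when the corresponding tuple is in $\mA\cap\mB$. So there are $b^2|\mA\cap\mB|$ simplices, and~\eqref{eq:lb} gives the third item.
\end{proof}

\begin{thebibliography}{KMPV19}
\small

\bibitem[AKK19]{AKK19} S.~Assadi, M.~Kapralov and S.~Khanna. A simple sublinear-time algorithm for counting arbitrary subgraphs via edge sampling. In \emph{ITCS}, 2019.

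\bibitem[BC17]{BC17} S.~K. Bera and A.~Chakrabarti. Towards tighter space bounds for counting triangles and other substructures in graph streams. In \emph{STACS}, 2017.

\bibitem[BKS02]{BKS02} Z.~Bar-Yossef, R.~Kumar and D.~Sivakumar. Reductions in streaming algorithms, with an application to counting triangles in graphs. In \emph{SODA}, 2002.

\bibitem[BS20]{BS20} S.~K. Bera and C.~Seshadhri. How the degeneracy helps for triangle counting in graph streams. In \emph{PODS}, 2020.

\bibitem[CEV25]{CEV25} K.~Censor-Hillel, T.~Even and V.~Vassilevska Williams. Output-sensitive approximate counting via a measure-bounded hyperedge oracle, or: How asymmetry helps estimate $k$-clique counts faster. In \emph{STOC}, 2025.

\bibitem[CH22]{CH22} A.~Chakrabarti and T.~Haris. Counting simplices in hypergraph streams. In \emph{ESA}, 2022.

\bibitem[CJ17]{CJ17} G.~Cormode and H.~Jowhari. A second look at counting triangles in graph streams (corrected). \emph{Theoretical Computer Science}, 683, 2017.

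\bibitem[CN85]{CN85} N.~Chiba and T.~Nishizeki. Arboricity and subgraph listing algorithms. \emph{SIAM Journal on Computing}, 14(1), 1985.

\bibitem[DLM22]{DLM22} H.~Dell, J.~Lapinskas and K.~Meeks. Approximately counting and sampling small witnesses using a colorful decision oracle. \emph{SIAM Journal on Computing}, 51(4), 2022.

\bibitem[ERS18]{ERS18} T.~Eden, D.~Ron and C.~Seshadhri. On approximating the number of $k$-cliques in sublinear time. In \emph{STOC}, 2018.

\bibitem[ERS20]{ERS20} T.~Eden, D.~Ron and C.~Seshadhri. Faster sublinear approximations of $k$-cliques for low arboricity graphs. arXiv, November 2018. Conference version in \emph{SODA}, 2020.

\bibitem[FP22]{FP22} H.~Fichtenberger and P.~Peng. Approximately counting subgraphs in data streams. In \emph{PODS}, 2022.

\bibitem[KKP18]{KKP18} J.~Kallaugher, M.~Kapralov and E.~Price. The sketching complexity of graph and hypergraph counting. In \emph{FOCS}, 2018.

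\bibitem[KLM89]{KLM89} R.~M. Karp, M.~Luby and N.~Madras. Monte-Carlo approximation algorithms for enumeration problems. \emph{Journal of Algorithms}, 10(3), 1989.

\bibitem[KMPV19]{KMPV19} J.~Kallaugher, A.~McGregor, E.~Price and S.~Vorotnikova. The complexity of counting cycles in the adjacency list streaming model. In \emph{PODS}, 2019.

\bibitem[KS92]{KS92} B.~Kalyanasundaram and G.~Schnitger. The probabilistic communication complexity of set intersection. \emph{SIAM Journal on Discrete Mathematics}, 5(4), 1992.

\bibitem[LNP26a]{LNP26a} S.~L\"uderssen, S.~Neumann and P.~Peng. Near-optimal four-cycle counting in graph streams. arXiv:2604.00828, 2026.

\bibitem[LNP26b]{LNP26b} S.~L\"uderssen, S.~Neumann and P.~Peng. Four-cycle counting in low-degeneracy graph streams. arXiv:2606.17732, 2026.

\bibitem[MV20]{MV20} A.~McGregor and S.~Vorotnikova. Triangle and four cycle counting in the data stream model. In \emph{PODS}, 2020.

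\bibitem[MVV16]{MVV16} A.~McGregor, S.~Vorotnikova and H.~T. Vu. Better algorithms for counting triangles in data streams. In \emph{PODS}, 2016.

\bibitem[Raz92]{Raz92} A.~A. Razborov. On the distributional complexity of disjointness. \emph{Theoretical Computer Science}, 106(2), 1992.

\bibitem[VV86]{VV86} L.~G. Valiant and V.~V. Vazirani. NP is as easy as detecting unique solutions. \emph{Theoretical Computer Science}, 47, 1986.

\end{thebibliography}

\appendix
\section{Table of notations}

\begin{center}
\begin{tabular}{|l|p{11.5cm}|}
\hline
\textbf{Notation} & \textbf{Meaning}\\ \hline
$t$, $T$ & The number of copies of $H$, and the promised lower bound on it.\\ \hline
$A$ & The number of automorphisms of $H$.\\ \hline
$\mE_U$, $n_U$ & The partial embeddings on the positions $U$, and their number.\\ \hline
$n_U(z)$ & The number of members of $\mE_U$ that extend $z$.\\ \hline
$\mC$ & The canonical embeddings, one for each copy.\\ \hline
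$c_i(x)$, $\pi_i(x)$ & The number of members of $\mC$ that share the first $i$ entries of $x$, and the ratio $c_i(x)/c_{i-1}(x)$.\\ \hline
$\beta_i$ & The largest number of one-vertex extensions of a prefix of length $i-1$.\\ \hline
$\vt$, $q_i$ & A threshold vector, and its rates $\tau_i/\tau_{i-1}$.\\ \hline
$\lambda$ & The slack allowed in Definition~\ref{def:good}.\\ \hline
$V_i$, $p_i$ & The sample for position $i$, and its sampling probability $q_i/D$.\\ \hline
$P$ & The probability that a given embedding is sampled.\\ \hline
$U_e$ & The positions used to filter the pattern edge $e$.\\ \hline
$Y_U$ & The number of sampled members of $\mE_U$.\\ \hline
$M$, $\Gamma$ & The cost of a plan, and the number of edges that a pass may store.\\ \hline
$\varphi(C)$, $R$ & The success probability of a retrial for $C$, and the number of retrials.\\ \hline
\end{tabular}
\end{center}

\end{document}
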